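\documentclass[12pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obv}{Observation}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Continuity of bisymmetric means by bisection]{Continuity of bisymmetric means by a bisection argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Burai, Kiss and Szokol that a reflexive, symmetric, bisymmetric and partially strictly monotone map $F\colon I^2\to I$ is continuous, and hence a quasi-arithmetic mean. Continuity is obtained from three one-line inequalities and the nested interval principle, without constructing a generator. For partially strictly increasing maps the argument does not use symmetry, so it also proves the recent continuity theorem of Kiss and Okamura.
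\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to show, by a direct and elementary argument, that a strictly increasing bisymmetric mean cannot have a jump.

Quasi-arithmetic means were first characterized by Kolmogoroff \cite{Kol}, Nagumo \cite{Nag} and de Finetti \cite{dF}, who worked with all numbers of variables at once. Acz\'el \cite{Acz} characterized the two-variable ones by reflexivity, symmetry, strict monotonicity, bisymmetry and continuity. In 2021 Burai, Kiss and Szokol \cite{BKS1} discovered that the last of these conditions follows from the others.

Their proof starts from Acz\'el's construction of a generator on the dyadic rationals, together with the averaging identity that it satisfies there. They extend the generator to $[0,1]$ and show that the closure of its dyadic values has uncountably many two-sided accumulation points. These points turn a gap in the range into uncountably many disjoint intervals, which is impossible. Non-compact intervals are handled by exhaustion. The later arguments in \cite{BKS2,Kis,KS,BKS3} follow the same plan: first a generator and an averaging identity on a dense set, then the exclusion of gaps. Recently Kiss and Okamura \cite{KO} removed the assumption of symmetry. They attach a symmetric mean to the given one by a fixed point construction and apply the theorem of \cite{BKS1} to it.

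We keep one idea from \cite{BKS1}: averaging the two ends of a gap with different points produces non-overlapping intervals. What is new is the way the points are chosen. A jump of $F$ itself defines a relation $s\prec t$ which guarantees that the intervals belonging to $s$ and $t$ do not overlap, and bisymmetry shows in two lines that this relation is dense. A classical bisection then finds a point whose interval has length zero. This proof of continuity needs no generator, no averaging identity, no cardinality argument, no reduction to compact intervals and no symmetry. Once continuity is known, the quasi-arithmetic form is Acz\'el's theorem of 1948.

Section \ref{S:prel} fixes the notation and recalls that theorem. The proof is in Section \ref{S:main}. Section \ref{S:further} discusses the scope of the method in two and in more variables.

\section{Preliminary results and notations}\label{S:prel}

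In what follows $I\subseteq\R$ is a proper interval, that is, an interval of any type with more than one point. For a map $F\colon I^2\to I$ we write $x\circ y:=F(x,y)$. The functions $x\mapsto c\circ x$ and $x\mapsto x\circ c$, where $c\in I$, are the \emph{sections} of $F$. We call $F$
\begin{enumerate}[(i)]
\item \emph{reflexive}, if $x\circ x=x$ for all $x\in I$;
\item \emph{partially strictly monotone} (\emph{increasing}), if each of its sections is strictly monotone (strictly increasing);
\item \emph{symmetric}, if $x\circ y=y\circ x$ for all $x,y\in I$;
\item \emph{bisymmetric}, if for all $x,y,u,v\in I$
\begin{equation}\label{BS}\tag{BS}
(x\circ y)\circ(u\circ v)=(x\circ u)\circ(y\circ v).
\end{equation}
\end{enumerate}

\begin{obv}\label{O:basic}
A reflexive, bisymmetric map satisfies
\begin{equation}\label{D}\tag{D}
s\circ(x\circ y)=(s\circ x)\circ(s\circ y),\qquad
(x\circ y)\circ s=(x\circ s)\circ(y\circ s).
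\end{equation}
For a reflexive, partially strictly increasing map and $x<y$, both $x\circ y$ and $y\circ x$ lie in $]x,y[$.
\end{obv}

\begin{proof}
For \eqref{D}, replace $s$ by $s\circ s$ and use \eqref{BS}. For the second claim, compare with $x\circ x=x$ and $y\circ y=y$.
\end{proof}

Acz\'el's theorem \cite{Acz} (see also \cite[p.~287]{AD}) reads as follows. It assumes continuity, and we use it only after continuity has been proved.

\begin{thm}[Acz\'el]\label{T:Aczel}
If $F\colon I^2\to I$ is continuous, reflexive, partially strictly increasing, symmetric and bisymmetric, then there are a proper interval $J$ and a continuous, strictly increasing bijection $f\colon J\to I$ with
\begin{equation}\label{E:QA}
F(x,y)=f\left(\frac{f^{-1}(x)+f^{-1}(y)}{2}\right),\qquad x,y\in I.
\end{equation}
\end{thm}

The maps \eqref{E:QA} are the \emph{quasi-arithmetic means}. As noted in \cite{BKS1}, in the symmetric case it suffices to consider increasing sections.

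\begin{obv}\label{O:incr}
A reflexive, symmetric, bisymmetric and partially strictly monotone map is partially strictly increasing.
\end{obv}

\begin{proof}
Put $\sigma(c)=1$ if $x\mapsto c\circ x$ increases and $\sigma(c)=-1$ if it decreases. The identity $b\circ(c\circ x)=(b\circ c)\circ(b\circ x)$ gives $\sigma(b)\sigma(c)=\sigma(b\circ c)\sigma(b)$. Hence $\sigma(c)=\sigma(b\circ c)=\sigma(c\circ b)=\sigma(b)$, so $\sigma$ is constant. If it were $-1$, then $x<y$ would give $x=x\circ x>x\circ y=y\circ x>y\circ y=y$.
\end{proof}

\section{Main results}\label{S:main}

\begin{thm}\label{T:main}
Every reflexive, partially strictly increasing and bisymmetric map $F\colon I^2\to I$ is continuous.
\end{thm}

\begin{proof}
All points below are taken from $I$. Suppose that a section $w\mapsto c\circ w$ is not continuous from the right at $z$. Then $z$ is not the right endpoint of $I$, and
\[
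u:=c\circ z\;<\;v:=\inf_{w>z}\,c\circ w .
\]
Here $v\in I$, because $I$ is an interval. Let us write
\[
s\prec t\qquad\text{if}\qquad s\circ w\le t\circ z\quad\text{for some } w>z.
\]
In this case $s\circ z<t\circ z$, so $s<t$. Such pairs exist: for $y>z$ we have $y\circ z>z$ and, by \eqref{D}, $z\circ(y\circ z)=(z\circ y)\circ z$, so that $z\prec z\circ y$.

\medskip
\textbf{First step:} \emph{If $s\prec t$, then $s\circ v\le t\circ u$.}

Take $w>z$ with $s\circ w\le t\circ z$. By \eqref{D},
\[
s\circ v\le s\circ(c\circ w)=(s\circ c)\circ(s\circ w)\le(t\circ c)\circ(t\circ z)=t\circ u.
\]

\textbf{Second step:} \emph{If $s\prec t$, then $s\prec s\circ t\prec t$.}

With the same $w$, both $z\circ w$ and $w\circ z$ exceed $z$, and \eqref{D} and \eqref{BS} give
\begin{align*}
s\circ(z\circ w)&=(s\circ z)\circ(s\circ w)\le(s\circ z)\circ(t\circ z)=(s\circ t)\circ z,\\
(s\circ t)\circ(w\circ z)&=(s\circ w)\circ(t\circ z)\le(t\circ z)\circ(t\circ z)=t\circ z.
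\end{align*}

\textbf{Third step:} \emph{Bisection.}

Put $\ell(s,t):=(t\circ v)-(s\circ u)$. If $s\prec t$, then two applications of the second step give $s\prec p\prec q\prec t$. By the first step $p\circ v\le q\circ u$, that is,
\[
\ell(s,p)+\ell(q,t)\le\ell(s,t).
\]
So for one of the pairs $s\prec p$ and $q\prec t$ the value of $\ell$ is at most $\ell(s,t)/2$. Starting from any $s_0\prec t_0$ and repeating this choice, we obtain nested intervals $[s_n,t_n]$ with $\ell(s_n,t_n)\le2^{-n}\ell(s_0,t_0)$. They have a common point $x$, and
\[
0<(x\circ v)-(x\circ u)\le\ell(s_n,t_n)\le2^{-n}\ell(s_0,t_0)
\]
for every $n$, a contradiction. Thus each section $w\mapsto c\circ w$ is continuous from the right.

\medskip
\textbf{Fourth step:} \emph{$F$ is continuous.}

The hypotheses are inherited by $F(y,x)$ on $I^2$ and by $-F(-x,-y)$ on $(-I)^2$, so all sections are continuous from both sides. Joint continuity follows from monotonicity in the usual way. Given $x,y$ and $\varepsilon>0$, choose $x'>x$ with $F(x',y)<F(x,y)+\varepsilon$, and then $y'>y$ with $F(x',y')<F(x,y)+\varepsilon$. (If $x$ or $y$ is the right endpoint of $I$, leave it unchanged.) Then $F<F(x,y)+\varepsilon$ on $\{(s,t)\in I^2: s\le x',\ t\le y'\}$, which is a neighbourhood of $(x,y)$ in $I^2$. The lower bound follows by reflection.
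\end{proof}

The main results of \cite{BKS1} (Theorems 8 and 9 and Corollary 10 there) now follow.

\begin{cor}[Burai, Kiss and Szokol]\label{C:BKS}
A map $F\colon I^2\to I$ is reflexive, partially strictly monotone, symmetric and bisymmetric if and only if it is a quasi-arithmetic mean. Every such map is continuous, and for $I=[a,b]$ one can take $J=[0,1]$ in \eqref{E:QA}.
\end{cor}

\begin{proof}
A map with the four properties is continuous by Observation \ref{O:incr} and Theorem \ref{T:main}, so Theorem \ref{T:Aczel} applies. If $I$ is compact, then so is $J$, and an affine change of variable turns $J$ into $[0,1]$. The converse is checked by substitution.
\end{proof}

\begin{rem}
Theorem \ref{T:Aczel} is the only result we have quoted, and it serves only to produce the formula \eqref{E:QA}. To show that no difficulty is hidden in it, we include Acz\'el's classical proof in condensed form.

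Call $x_0<\dots<x_N$ a \emph{scale} if $x_i\circ x_j$ depends only on $i+j$. Any pair $a<b$ in $I$ is a scale, by symmetry. Given a scale, put $y_{i+j}:=x_i\circ x_j$. Then $y_{2i}=x_i$ and $y_0<\dots<y_{2N}$. For $k,l<2N$ write $k=i+j$ and $l=p+q$ with $i,p<N$ and $j,q\le N$. By \eqref{BS},
\[
y_{k+1}\circ y_l=(x_{i+1}\circ x_p)\circ(x_j\circ x_q)=(x_i\circ x_{p+1})\circ(x_j\circ x_q)=y_k\circ y_{l+1},
\]
so the $y_k$ form a scale too. Repeated refinement of $a<b$ defines a strictly increasing $f$ on the dyadic rationals of $[0,1]$ with $f(0)=a$, $f(1)=b$ and $f(\frac{d+e}{2})=f(d)\circ f(e)$. As $F$ is continuous, the closure of the range of $f$ is closed under $\circ$. It therefore has no gap, since the mean of the ends of a gap would lie in the gap. Hence $f$ extends to an increasing homeomorphism of $[0,1]$ onto $[a,b]$, and \eqref{E:QA} holds on $[a,b]$ by continuity.

For general $I$, fix $\alpha<\beta$ in $I$. On each $[a,b]\subseteq I$ containing them, rescale $f^{-1}$ affinely so that it sends $\alpha,\beta$ to $0,1$. On nested intervals these functions agree, because their transition map is a continuous solution of Jensen's equation fixing $0$ and $1$. Together they define $f^{-1}$ on $I$.
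\end{rem}

\section{Further directions}\label{S:further}

\subsection*{The bivariate case}
Reflexivity cannot be omitted from Theorem \ref{T:main}, as the examples of Kiss \cite{Kis} show. The direction of monotonicity is a different matter. Without symmetry, a reflexive bisymmetric map may increase in one variable and decrease in the other, as $2x-y$ does on $\R$. Such maps are included in Question 2 of \cite{BKS1}. They are not means, and our first two steps do not apply to them.

\begin{que}
Can the bisection argument be adapted to reflexive, bisymmetric maps that are strictly increasing in one variable and strictly decreasing in the other?
\end{que}

\subsection*{The $n$-ary case}
Let $n\ge2$, and let $G\colon I^n\to I$ be reflexive, strictly increasing in each variable and bisymmetric. The last condition means that evaluating an $n\times n$ array by rows or by columns gives the same result. The continuity of $G$ was proved in \cite{KS} for symmetric $G$ and in \cite{KO} in general. Our proof gives it after changing one line.

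As in \cite{KO}, put $x\circ y:=G(x,y,\dots,y)$. The array with rows $(x_i,y_i,\dots,y_i)$ yields
\[
G(x_1\circ y_1,\dots,x_n\circ y_n)=G(x_1,\dots,x_n)\circ G(y_1,\dots,y_n).
\]
In particular $\circ$ is bisymmetric, and it is clearly reflexive and partially strictly increasing. Suppose that a section $h(w)=G(c_1,\dots,w,\dots,c_n)$ satisfies $u:=h(z)<v:=\inf_{w>z}h(w)$, and define $\prec$ as before. The first step becomes
\[
s\circ v\le G(s\circ c_1,\dots,s\circ w,\dots,s\circ c_n)\le G(t\circ c_1,\dots,t\circ z,\dots,t\circ c_n)=t\circ u.
\]
The second and third steps are unchanged. In the fourth step one uses $-G(-x_1,\dots,-x_n)$ for continuity from the left, and then moves the $n$ variables one after another.

\begin{thebibliography}{99}

\bibitem{Acz} J. Acz\'el, \emph{On mean values}, Bull. Amer. Math. Soc. \textbf{54} (1948), 392--400.

\bibitem{AD} J. Acz\'el and J. Dhombres, \emph{Functional Equations in Several Variables}, Cambridge University Press, Cambridge, 1989.

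\bibitem{BKS1} P. Burai, G. Kiss and P. Szokol, \emph{Characterization of quasi-arithmetic means without regularity condition}, Acta Math. Hungar. \textbf{165} (2021), 474--485; arXiv:2107.07391.

\bibitem{BKS2} P. Burai, G. Kiss and P. Szokol, \emph{A dichotomy result for strictly increasing bisymmetric maps}, arXiv:2208.07083.

\bibitem{BKS3} P. Burai, G. Kiss and P. Szokol, \emph{Constructive algebraic methods for bisymmetric means}, arXiv:2611.10021.

\bibitem{dF} B. de Finetti, \emph{Sul concetto di media}, Giorn. Ist. Ital. Attuari \textbf{2} (1931), 369--396.

\bibitem{Kis} G. Kiss, \emph{On noncontinuous bisymmetric strictly monotone operations}, arXiv:2601.16247.

\bibitem{KO} G. Kiss and K. Okamura, \emph{On regularity-free characterization of bisymmetric means}, arXiv:2611.23300.

\bibitem{KS} G. Kiss and E. Shulman, \emph{N-ary quasi-arithmetic means and families without regularity}, arXiv:2606.05221.

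\bibitem{Kol} A. Kolmogoroff, \emph{Sur la notion de la moyenne}, Atti Accad. Naz. Lincei Rend. (6) \textbf{12} (1930), 388--391.

\bibitem{Nag} M. Nagumo, \emph{\"Uber eine Klasse der Mittelwerte}, Japan. J. Math. \textbf{7} (1930), 71--79.

\end{thebibliography}

\end{document}
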